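\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Heat kernel upper bound under integral Ricci curvature bounds without isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rose's small-time heat kernel bound on complete, possibly collapsed manifolds whose negative Ricci curvature is locally uniformly small in $L^p$. A mean value inequality, obtained by integrating along the geodesics from one point, is applied once to the heat kernel. No isoperimetric, Sobolev or Faber--Krahn inequality is needed, and there is no covering or iteration.
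\end{abstract}

\section{Introduction}
The heat kernel $p_t(x,x)$ of an $n$-dimensional Riemannian manifold $M$ behaves like $t^{-n/2}$ for small times, and one would like to make this quantitative under weak curvature assumptions. Li and Yau \cite{LY} did so under a lower bound on the Ricci curvature. Integral bounds were treated by Gallot \cite{Ga} for compact manifolds, and the local isoperimetric inequality of Yang \cite{Ya} covers the non-collapsed case.

Let $\rho(x)$ be the lowest eigenvalue of the Ricci tensor at $x$, let $\rho_-=\max(0,-\rho)$, and write $V(x,r)$ for the volume of the open ball $B(x,r)$. Put
\[
\bar\kappa(p,r):=\sup_{x\in M}\left(\frac1{V(x,r)}\int_{B(x,r)}\rho_-^p\dvol\right)^{1/p}.
\]
Rose obtained an estimate which allows $M$ to collapse.

\begin{theorem}[{\cite[Theorem 4.1]{Ro}}]\label{thm:Rose}
Let $M$ be complete and connected, $2p>n\geq3$ and $0<r<\diam(M)$. For explicit positive constants $D$, $K_L$ and $C$, depending only on $n,p,r$, the condition $r^2\bar\kappa(p,r)<DK_L$ implies
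\[
p_t(x,x)\leq C\,V(x,r)^{-n-1}\,t^{-n/2},\qquad x\in M,\quad 0<t\leq r^2/4.
\]
\end{theorem}

His proof combines volume doubling \cite{PW97,PW00}, reverse doubling, Yang's estimate for geodesic cones and Croke's inequality into a local isoperimetric inequality. Cheeger's inequality turns this into Faber--Krahn inequalities, and a theorem of Grigor'yan \cite[Theorem 15.14]{Gr} turns those into the heat kernel bound. Independently, Dai, Wei and Zhang found an isoperimetric inequality with the optimal dependence on the volume.

\begin{theorem}[{\cite[Theorem 1.1]{DWZ}}]
Let $M$ be complete and $p>n/2$. If $\bar\kappa(p,1)\leq\epsilon(n,p)$, $r\leq1$ and $\partial B(x,1)\neq\emptyset$, then every smooth domain $\Omega\Subset B(x,r)$ satisfies
\[
\mathrm{Vol}(\Omega)^{1-1/n}\leq10^{2n+4}\,r\,V(x,r)^{-1/n}\,\mathrm{Area}(\partial\Omega).
\]
\end{theorem}

Their argument uses the estimates of Petersen and Wei, reverse doubling, a lemma of Gromov on geodesics crossing a hypersurface, and a Vitali covering. The resulting Sobolev inequality and Moser iteration give $p_t(x,x)\leq C/V(x,\sqrt t)$, see \cite{DWZ,ZZ}. This is sharper than Theorem~\ref{thm:Rose} on collapsed manifolds, and it is the simplest earlier route to that theorem known to us. Both proofs thus have two substantial halves: an isoperimetric inequality, and the general theory which leads from there to the heat kernel.

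Our aim is to prove Theorem~\ref{thm:Rose} with neither half. We weight the proof of volume comparison by a function $w$ with $0\leq w\leq1$. This shows that if $w$ is small at one point and $\Delta w$ is not too large, then $w$ has average at most $1/2$ on a ball around that point. We apply this to $w=1-p_t(y,\cdot)/m$ at a point $y$ where the heat kernel almost attains a local upper bound $m$. The kernel then has average at least $m/2$ on a ball, and since its mass is at most one, $m$ cannot be large. The only inputs are the Riccati inequality in polar coordinates, Green's formula and the basic properties of the heat semigroup. The result, Theorem~\ref{thm:main}, contains Theorem~\ref{thm:Rose} with its explicit curvature threshold. It also allows $n=2$, all $r>0$ and all $t\leq r^2$. We do not recover the sharper volume factor of \cite{DWZ}.

Several ingredients have a history. The Riccati computation in Proposition~\ref{prop:ray} and, up to constants, Lemma~\ref{lem:volume} are due to Petersen and Wei \cite{PW97,PW00}; we prove both in full. Theorem~\ref{thm:mean} is an integral curvature version of the mean value inequality for superharmonic functions under non-negative Ricci curvature, see Schoen and Yau \cite{SY} and, beyond the cut locus, Chen, Xu and Zhang \cite{CXZ}. Under integral bounds, Dai and Wei \cite{DW} proved a heat kernel lower bound, and \cite{DWZ} contains a mean value inequality for supersolutions. Both are deduced from heat kernel upper bounds, whereas we argue in the opposite direction. That lower estimates can imply upper ones was shown, on spaces with regular volume growth, by Grigor'yan, Hu and Lau \cite{GHL}. Our choice of $y$ is the point selection device of Heinz and Schoen \cite{He,Sc}.

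\section{Preliminaries}
Throughout, $M$ is complete, connected and without boundary, $n\geq2$ and $p>n/2$. We write $\Delta=\operatorname{div}\nabla$, denote the volume of the Euclidean unit ball by $\omega_n$, and set
\[
\gamma:=\frac{2p-n}{2p-1}\in(0,1),\qquad K:=\frac{\gamma^{3-1/p}}{18n}.
\]

The heat kernel is smooth, positive and symmetric, solves the heat equation, and satisfies the semigroup identity and $\int_Mp_t(y,\cdot)\dvol\leq1$. It is the kernel of $\euler^{t\Delta}$, where $\Delta\leq0$ is self-adjoint in $L^2(M)$; see \cite{Gr}. Thus, for $T,\tau>0$,
\[
p_{T+\tau}(y,z)=\big\langle\euler^{\tau\Delta}p_{T/2}(y,\cdot),\,p_{T/2}(z,\cdot)\big\rangle,\qquad\|p_{T/2}(y,\cdot)\|_2^2=p_T(y,y).
\]
Differentiating the first identity in $\tau$ gives $\Delta_zp_{T+\tau}(y,z)$. By the spectral theorem $\|\euler^{\tau\Delta}\|\leq1$ and $\|\Delta\euler^{\tau\Delta}\|\leq1/\tau$, so
\begin{equation}\label{eq:spectral}
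\max\big\{p_{T+\tau}(y,z),\ \tau\,|\Delta_zp_{T+\tau}(y,z)|\big\}\leq\sqrt{p_T(y,y)\,p_T(z,z)}.
\end{equation}

We use polar coordinates $(\sigma,\xi)\mapsto\exp_y(\sigma\xi)$ around $y\in M$, where $\xi$ lies in the unit sphere $S\subset T_yM$; see \cite[Chapter III]{Ch}. A prime denotes $\partial/\partial\sigma$, and $c(\xi)$ is the distance to the cut point. Write
\[
\mathrm{dvol}=A\drm\sigma\drm\xi,\qquad A=\sigma^{n-1}J.
\]
Then $J$ is smooth and positive for $0\leq\sigma<c(\xi)$, with $J(0,\xi)=1$, and $h=A'/A$ obeys the Riccati inequality $h'+h^2/(n-1)\leq\rho_-$ for $0<\sigma<c(\xi)$. For $\sigma\geq c(\xi)$ we set $J$ and $J'$ equal to zero.

If $\rho_-=0$, then $J$ is non-increasing. In general, this remains almost true for
\[
\tilde J:=\exp(-\sigma^\gamma)\,J.
\]

\begin{proposition}\label{prop:ray}
If $\bar\kappa(p,1)\leq K$, then for every $y\in M$
\[
\int_S\int_0^1(\tilde J')_+\drm\sigma\drm\xi\leq\frac{V(y,1)}{18}.
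\]
\end{proposition}

\begin{proof}
Fix $\xi$ and $b<\min(1,c(\xi))$, and let $\psi=(J'/J)_+$ on $[0,b]$. Where $\psi>0$ we have $h=\psi+(n-1)/\sigma$, and the Riccati inequality reads $\psi'+\psi^2/(n-1)+2\psi/\sigma\leq\rho_-$. The function $\psi^{2p-1}$ is $C^1$ because $2p-1>1$. Using $(n-1)/(2p-1)=1-\gamma$, we get
\[
\frac{(\psi^{2p-1}A)'}{2p-1}\leq\Big(\rho_-\psi^{2p-2}-\frac{\gamma}{n-1}\,\psi^{2p}-\frac{1+\gamma}{\sigma}\,\psi^{2p-1}\Big)A.
\]
The integral of the left side over $(0,b)$ is non-negative, since $A(0)=0$. Hence $\int_0^b\psi^{2p}A\leq\frac{n-1}\gamma\int_0^b\rho_-\psi^{2p-2}A$, and H\"older's inequality gives
\begin{equation}\label{eq:PW}
\int_0^b\psi^{2p}A\drm\sigma\leq\Big(\frac{n-1}\gamma\Big)^p\int_0^b\rho_-^pA\drm\sigma.
\end{equation}
Now $\tilde J'$ can be positive only where $\psi>\gamma\sigma^{\gamma-1}$, and there
\[
\tilde J'\leq\psi J\leq\Big(\frac{\psi}{\gamma\sigma^{\gamma-1}}\Big)^{2p-1}\psi J=\gamma^{1-2p}\psi^{2p}A.
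\]
Combine this with \eqref{eq:PW}, let $b\to\min(1,c(\xi))$ and integrate over $S$. The integral in the statement is then at most $\gamma^{1-3p}(n-1)^pK^p\,V(y,1)\leq V(y,1)/18$.
\end{proof}

\section{Local mean value inequalities}
The following estimate takes the place of the isoperimetric inequality.

\begin{theorem}\label{thm:mean}
Assume $\bar\kappa(p,1)\leq K$. Let $y\in M$, $0<s\leq1$ and $L\geq0$. If $w\in C^\infty(M)$ satisfies $0\leq w\leq1$ and $\Delta w\leq L$ in $B(y,s)$, then
\[
\frac1{V(y,s)}\int_{B(y,s)}w\dvol\leq\frac14+\frac{9\omega_n}{V(y,1)}\big(w(y)+Ls^2\big).
\]
\end{theorem}

For such a $w$ we have $(w\tilde J)'\leq w'\tilde J+(\tilde J')_+$ when $0<\sigma<\min(s,c(\xi))$. At $\sigma=c(\xi)$ the function $w\tilde J$ can only jump down, and afterwards it vanishes. Integrate over $\sigma\in(a,b)$ and $\xi\in S$, where $0\leq a\leq b<s$. Proposition~\ref{prop:ray} and $J/\euler\leq\tilde J\leq J$ yield
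\begin{equation}\label{eq:basic}
\frac1\euler\int_S(wJ)(b,\xi)\drm\xi\leq\int_S(wJ)(a,\xi)\drm\xi+\int_a^b\!\int_Sw'\tilde J\drm\xi\drm\sigma+\frac{V(y,1)}{18}.
\end{equation}
We use this first for $w=1$, where it gives volume comparison.

\begin{lemma}\label{lem:volume}
If $\bar\kappa(p,1)\leq K$, then for all $y\in M$ and $0<s\leq1$
\[
\tfrac13V(y,1)\leq s^{-n}V(y,s)\leq3\omega_n.
\]
\end{lemma}

\begin{proof}
Put $F(s):=s^{-n}V(y,s)=\int_0^1\int_SJ(\lambda s,\xi)\drm\xi\,\lambda^{n-1}\drm\lambda$. For $0<s_1\leq s_2\leq1$, take $w=1$, $a=\lambda s_1$ and $b=\lambda s_2$ in \eqref{eq:basic} and integrate against $\lambda^{n-1}\drm\lambda$. Since $\euler/(18n)\leq1/12$,
\[
F(s_2)\leq\euler F(s_1)+\tfrac1{12}F(1).
\]
The choice $s_2=1$ gives $F(1)\leq3F(s_1)$, as $12\euler/11<3$. Letting $s_1\to0$, we find first $F(1)\leq3\omega_n$ and then $F(s_2)\leq(\euler+\frac14)\omega_n\leq3\omega_n$.
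\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
For $\chi\in C_c((0,s))$, the function $\phi(z)=\int_{d(y,z)}^\infty\chi$ is Lipschitz with compact support. Green's formula $-\int\langle\nabla\phi,\nabla w\rangle=\int\phi\,\Delta w$ says that
\[
\int_0^s\chi(\sigma)\,\sigma^{n-1}\int_Sw'J\drm\xi\drm\sigma=\int_0^s\chi(\sigma)\int_{B(y,\sigma)}\Delta w\dvol\drm\sigma.
\]
As $\chi$ is arbitrary, Lemma~\ref{lem:volume} shows that for almost every $\sigma\in(0,s)$
\[
\int_Sw'\tilde J\drm\xi=\exp(-\sigma^\gamma)\,\sigma^{1-n}\int_{B(y,\sigma)}\Delta w\dvol\leq3\omega_nL\sigma.
\]
Insert this into \eqref{eq:basic} with $a=0$ to obtain, for $b<s$,
\[
\int_S(wJ)(b,\xi)\drm\xi\leq\euler\Big(n\omega_nw(y)+\tfrac32\omega_nLs^2+\tfrac1{18}V(y,1)\Big).
\]
Integration against $s^{-n}b^{n-1}\drm b$ over $(0,s)$ gives
\[
s^{-n}\int_{B(y,s)}w\dvol\leq3\omega_n\big(w(y)+Ls^2\big)+\tfrac1{12}V(y,1).
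\]
It remains to divide by $s^{-n}V(y,s)\geq V(y,1)/3$.
\end{proof}

\section{Heat kernel bounds and the Kato class}
We now apply Theorem~\ref{thm:mean} to the heat kernel near a weighted maximum of its diagonal.

\begin{theorem}\label{thm:main}
Let $2p>n\geq2$ and $r>0$, and assume $r^2\bar\kappa(p,r)\leq K$. Then for all $x\in M$ and $0<t\leq r^2$
\[
p_t(x,x)\leq C_n\left(\frac{r^n}{V(x,r)}\right)^{n+1}t^{-n/2},
\]
where $C_n=6\,\big(72(n+1)\omega_n\big)^n\,(3\cdot2^n)^{n+1}$.
\end{theorem}

\begin{proof}
The statement is invariant under scaling of the metric, so let $r=1$. Fix $x$ and $t$, and put $R=\sqrt t/2$. The continuous function
\[
\Phi(z,\sigma):=\sigma^n\,p_{3t/4+\sigma^2}(z,z)
\]
attains its maximum over the compact set $Q=\{(z,\sigma):\sigma\geq0,\ d(x,z)+\sigma\leq R\}$ at some $(y,s)$. We have
\begin{equation}\label{eq:max}
\Phi(y,s)\geq\Phi(x,R)=R^np_t(x,x)>0,
\end{equation}
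so $0<s\leq R\leq1/2$. Define
\[
\epsilon:=\frac{V(y,1)}{36(n+1)\omega_n},\qquad m:=\frac{\Phi(y,s)}{(1-\epsilon)^ns^n},\qquad u:=p_{3t/4+s^2}(y,\cdot).
\]
Here $\epsilon<1$ by Lemma~\ref{lem:volume}, and $u(y)=(1-\epsilon)^nm$.

If $z\in B(y,\epsilon s)$, then $(z,(1-\epsilon)s)\in Q$. By maximality, $p_T(z,z)\leq m$ for $T=3t/4+(1-\epsilon)^2s^2$. Now \eqref{eq:spectral}, with $\tau=s^2-(1-\epsilon)^2s^2\geq\epsilon s^2$, gives
\[
0\leq u\leq m\quad\text{and}\quad|\Delta u|\leq\frac m{\epsilon s^2}\qquad\text{in }B(y,\epsilon s).
\]
So Theorem~\ref{thm:mean} applies to $w=1-u/m$ on this ball, with $L=1/(\epsilon s^2)$. Since $w(y)=1-(1-\epsilon)^n\leq n\epsilon$ and $L(\epsilon s)^2=\epsilon$, the average of $w$ over the ball is at most
\[
\frac14+\frac{9\omega_n}{V(y,1)}(n+1)\epsilon=\frac12.
\]
Hence the average of $u$ is at least $m/2$, and by Lemma~\ref{lem:volume}
\[
1\geq\int_{B(y,\epsilon s)}u\dvol\geq\frac m2\,V(y,\epsilon s)\geq\frac m6\,(\epsilon s)^nV(y,1)\geq\frac{\epsilon^n}6\,V(y,1)\,\Phi(y,s).
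\]
With \eqref{eq:max} and the values of $\epsilon$ and $R$, this becomes
\[
p_t(x,x)\leq6\,\big(72(n+1)\omega_n\big)^n\,V(y,1)^{-n-1}\,t^{-n/2}.
\]
Finally $d(x,y)\leq1/2$, so $V(y,1)\geq V(x,1/2)\geq V(x,1)/(3\cdot2^n)$ by Lemma~\ref{lem:volume}.
\end{proof}

Theorem~\ref{thm:Rose} follows, with $C=C_nr^{n(n+1)}$. As in \cite{Ro}, we obtain information on the Kato class, which consists of the measurable $f$ with $\int_0^\beta\|P_t|f|\|_\infty\drm t\to0$ as $\beta\to0$. Here $P_t$ is the integral operator with kernel $p_t$.

\begin{corollary}[cf.\ \cite{GP,Ro}]
If $r^2\bar\kappa(p,r)\leq K$ and $\inf_{x}V(x,r)>0$, then $L^q(M)+L^\infty(M)$ is contained in the Kato class for every $q>n/2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} and \eqref{eq:spectral} give $p_t(x,y)\leq C't^{-n/2}$ for all $x,y$ and $t\leq r^2$, with $C'$ independent of $x,y,t$. Since $p_t(x,\cdot)$ has mass at most one, H\"older's inequality yields $\|P_t|f|\|_\infty\leq(C't^{-n/2})^{1/q}\|f\|_q$, which is integrable at $t=0$. For bounded $f$ use $\|P_t|f|\|_\infty\leq\|f\|_\infty$.
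\end{proof}

\begin{remark}
Our curvature hypothesis is implied by the explicit one in \cite{Ro}. There $D<1$, and both values of $K_L$ specified in the proof of \cite[Theorem 3.1]{Ro} satisfy
\[
K_L\leq\frac1{16b}\cdot\frac{(2p-n)^{p+1}}{2n(n-1)(2p-1)},\qquad b=3^n(2+\sqrt2)^{4p^2}.
\]
As $b\geq(2p-1)^p$ and $p+1\geq3-1/p$, it follows that $DK_L\leq\gamma^{p+1}/(32n(n-1))\leq K$.
\end{remark}

\end{document}
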